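\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\q}{\mathfrak q}\newcommand{\m}{\mathfrak m}
\newcommand{\Gh}{\widehat G}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Ram}{Ram}

\begin{document}
\title{Central values, Selmer groups and isogenies of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40, 11G10, 11R37, 14K02}
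\keywords{Class field theory, Selmer groups, central values, isogenies}

\begin{abstract}
Smit proved that a number field $K$ and the isogeny class of an abelian variety $A/K$ can be recovered from the abstract group of Dirichlet characters of $K$, once each character is labelled with the corresponding twisted $L$-series of $A$. We show that the labels can instead be taken from either side of the Birch--Swinnerton-Dyer conjecture. For every abelian variety, the orders of its Selmer groups over cyclic extensions determine both $K$ and the isogeny class. For modular abelian varieties, the values of the twisted $L$-series at $s=1$ do the same, subject to a non-vanishing condition.
\end{abstract}
\maketitle

\section{Introduction}
By Faltings's theorem \cite{Fal}, the Frobenius polynomials of an abelian variety $A$ over a number field $K$ determine its isogeny class. The $L$-series of $A$ multiplies together the polynomials above each rational prime, and in general it determines neither the isogeny class nor $K$. The group $\Gh_K$ of Dirichlet characters does not determine $K$ either \cite{Ona}. Smit \cite{Smit}, following \cite{CSLMS}, showed that the two together do: if an isomorphism $\psi$ of character groups satisfies $L(A/K,\chi,s)=L(A'/K',\psi\chi,s)$, then $K\cong K'$ and the varieties are isogenous.

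His proof reads Euler factors off the Dirichlet series. The Birch--Swinnerton-Dyer conjecture concerns the single point $s=1$, where no individual Euler factor is visible. We ask whether the global invariants in that conjecture still remember $K$ and $A$. Our main result treats the arithmetic side, for all abelian varieties. Write $K_\chi$ for the cyclic extension cut out by $\chi$.

\begin{theoremA}\label{A}
Let $A/K$ and $A'/K'$ be non-zero abelian varieties over number fields. The following are equivalent.
\begin{enumerate}
\item There is an isomorphism $\sigma\colon K\to K'$ such that $A^\sigma$ is isogenous to $A'$ over $K'$.
\item There is a group isomorphism $\psi\colon\Gh_K\to\Gh_{K'}$ such that, for all but finitely many primes $\ell$,
\[\#\Sel_\ell(A/K_\chi)=\#\Sel_\ell(A'/K'_{\psi\chi})\qquad\text{for every }\chi\in\Gh_K.\]
\end{enumerate}
Any $\psi$ as in \textup{(2)} satisfies $L(A/K_\chi,s)=L(A'/K'_{\psi\chi},s)$ for all $\chi$. The equalities in \textup{(2)} for a single prime $\ell$, large enough in terms of $A$ and $A'$, already imply $K\cong K'$.
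\end{theoremA}

Only the orders of the groups are used, and $\psi$ is not assumed to respect conductors or any local data. In particular, the Mordell--Weil and Tate--Shafarevich groups over the fields $K_\chi$, taken together as abstract groups, determine $K$ and the isogeny class.

For the analytic side, call an abelian variety $A/K$ of dimension $d\ge1$ \emph{modular} if almost all Euler factors of $L(A/K,s)$ agree with those of $\prod_{i=1}^dL(\pi_i,s-\frac12)$, for cuspidal automorphic representations $\pi_i$ of $\mathrm{GL}_2/K$ of weight two (that is, cohomological with trivial coefficients).

\begin{theoremA}\label{B}
Let $A/K$ and $A'/K'$ be modular abelian varieties over number fields. Let $\psi\colon\Gh_K\to\Gh_{K'}$ be a group isomorphism such that
\[L(A/K,\chi,1)=L(A'/K',\psi\chi,1)\qquad\text{for every }\chi\in\Gh_K,\]
and let $\chi_0$ be a character with $L(A/K,\chi_0,1)\ne0$. Then $K\cong K'$, and $L(A/K,\chi_0,s)=L(A'/K',\psi\chi_0,s)$ for all $s$. If $\chi_0$ has odd order, then $A^\sigma$ is isogenous to $A'$ over $K'$ for some isomorphism $\sigma\colon K\to K'$.
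\end{theoremA}

For a modular elliptic curve some $\chi_0$ always exists \cite{Roh2}, so its central values always determine its ground field. One of odd order exists if $L(A/K,1)\neq0$, and for every modular $A$ if $K=\Q$ \cite{Roh1}.

The earlier results on such invariants keep the field fixed and take $\psi$ to be the identity. Luo and Ramakrishnan \cite{LR} showed that twisted central values determine a newform over $\Q$. Their method orders characters by conductor, which an abstract $\psi$ need not respect. Zarhin asked whether Mordell--Weil ranks over all finite extensions determine the isogeny class. Mazur and Rubin \cite{MR1} introduced the Selmer analogue and found non-isogenous curves with the same $\ell$-Selmer groups in all quadratic twists. Chiu \cite{Chiu} proved that two elliptic curves over $K$ are isogenous if their $\ell$-Selmer groups have equal orders over all finite extensions, for almost all $\ell$; Kim \cite{Kim} studies twists of order $\ell$. By an example of Bell \cite{Bell}, isogeny cannot be replaced by isomorphism in Theorem~\ref{A}.

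Both proofs have three stages. We first express the given invariant, along a suitable family of characters, as a weighted count of ramified primes. An argument modelled on MacWilliams's equivalence theorem for linear codes then matches primes of $K$ with primes of $K'$. Finally we construct $\sigma$ and apply Faltings's theorem. For Theorem~\ref{B} the count comes from congruences of Mazur--Tate type \cite{MT}, as used in \cite{FKK,KN}. For Theorem~\ref{A} it is a version of Kida's formula (compare \cite{HM}). That formula normally requires $\mu=0$, and we replace this hypothesis by constructing arbitrarily long cyclic $\ell$-extensions with bounded Selmer groups. The construction varies local conditions as in \cite{MR2} and uses the doubling idea of Khare, Larsen and Ramakrishna \cite{KLR}.

Section~\ref{pre} contains preliminaries. Theorem~\ref{B}, whose proof is shorter, comes first, in Section~\ref{cv}. Sections~\ref{bd} and~\ref{pb} produce the bijection of primes for Theorem~\ref{A}, and Section~\ref{fin} completes its proof.

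Some questions remain. We use characters of many orders, whereas one prime order suffices in \cite{Smit}. We do not know whether the odd order condition in Theorem~\ref{B} can be dropped. We also do not settle Zarhin's question, since our method does not separate the rank from the Tate--Shafarevich group.

\section{Preliminaries}\label{pre}
Number fields lie in $\overline\Q\subset\C$, and $\ell$ is an odd prime. We write $\Fr_v$ for an arithmetic Frobenius element, and $[P]$ for $1$ or $0$ according as a statement $P$ is true or false. Primed symbols refer to $K'$ and $A'$. We put $d=\dim A$.

\subsection{Dirichlet characters}
Let $\Gh_K=\Hom(G_K,\C^\times)$, identified with the group of idele class characters of finite order. A place $v$ \emph{splits in} $\chi$ if the local component $\chi_v$ is trivial. We write $\Ram\chi$ for the set of ramified primes.

\begin{lemma}\label{chars}
Let $\eta\ne1$ have order prime to $\ell(\ell-1)$. Any local characters $\gamma_v$ of order dividing $\ell^n$, given on a finite set $S$ of places, are the components of some $\gamma\in\Gh_K[\ell^n]$ that is unramified outside $S$, except possibly at one prime that does not split in $\eta$.
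\end{lemma}
\begin{proof}
Enlarge $S$, using trivial characters, so that it contains the places above $\ell\infty$ and $\mathcal O_S$ is principal. Since $\ell$ is odd, $K^\times/\ell^n$ injects into $K(\mu_{\ell^n})^\times/\ell^n$. Kummer theory and Chebotarev's theorem give a prime $u\notin S$, split in $K(\mu_{\ell^n})$, whose $\ell^n$-th power residue symbol on $\mathcal O_S^\times$ is $\prod\gamma_v^{-1}$. The Kummer field has degree prime to the order of $\eta$, so $u$ can be chosen non-split in $\eta$. This symbol and the $\gamma_v$ define a character of the idele class group $(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\mathcal O_v^\times)/\mathcal O_S^\times$.
\end{proof}

\subsection{Matching primes}\label{match}
For a prime $v$ with $Nv\equiv1\bmod\ell$, evaluation on a generator of tame inertia is a linear functional $i_v\colon\Gh_K[\ell]\to\F_\ell$. These functionals are linearly independent, and each character is killed by almost all of them. Given $\psi$, we regard the functionals $i_{v'}$ of $K'$ as functionals on $\Gh_K[\ell]$ too.

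Suppose we have a subspace $V\subset\Gh_K[\ell]$, a family of such primes of $K$, and a family of such primes of $K'$. Assume that within each family the linear relations among the functionals on $V$ form a finite-dimensional space. This holds if $V$ has finite codimension in a space on which that family is independent. Call a prime \emph{irregular} if it occurs in such a relation. Discard the irregular primes, and also those whose functional on $V$ is proportional to that of an irregular prime of the other family. Only finitely many primes are discarded.

The functional of a retained prime $v$ is non-zero on $V$ and is proportional to no other in its own family. It is proportional to at most one in the other family. That prime, if it exists, is also retained, and we call it the \emph{partner} $\phi(v)$.

\begin{lemma}\label{mac}
For each retained $v$ there is a finite subspace $Y\subset V$, with $i_v|_Y\neq0$, having the following property. Suppose that the function
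\[\sum_u a_u[i_u(\e)\ne b_u]-\sum_{u'}a_{u'}[i_{u'}(\e)\ne b_{u'}]\]
of $\e\in Y$ is constant, where the sums are finite and the coefficients lie in an abelian group without $\ell$-torsion. If $a_v\ne0$ and $b_v=0$, then $v$ has a partner and $a_{\phi(v)}=a_v$.
\end{lemma}
\begin{proof}
Take $\e_0\in V$ with $i_v(\e_0)\ne0$. Only finitely many functionals are non-zero at $\e_0$. So there is a finite $Y\ni\e_0$ on which no other functional, apart from $i_{\phi(v)}$, is a non-zero multiple of $i_v$. Sum the given function over the fibre $i_v=t$. All other terms contribute independently of $t$. Hence $a_v[t\ne0]-a[t\ne b]$ is constant for some $b$, where $a=a_{\phi(v)}$, or $a=0$ if there is no partner. If $b\ne0$, comparing $t=0$ with $t\notin\{0,b\}$ gives $a_v=0$. Thus $b=0$ and $a=a_v$.
\end{proof}

\subsection{Galois modules of abelian varieties}
Serre proved that for an abelian variety over a number field there is $c\ge1$ such that, for every $\ell$, the Galois image on the Tate module contains the $c$-th powers of all homotheties (see \cite{Win}). A homothety $y$ has cyclotomic character $y^2$. Applying this over $M$ gives the next lemma.

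\begin{lemma}\label{homo}
Let $M/K$ be a finite Galois extension. There is $c\ge1$ with the following property. If $\q\nmid\ell$ is a prime of good reduction and $N\q\equiv x^{2c}\bmod\ell$, then some $g\in G_{K(\mu_\ell)}$ agrees with $\Fr_\q$ on $M$ and acts on $A[\ell]$ as $x^{-c}\Fr_\q$.\qed
\end{lemma}

Call $\ell$ \emph{good for} $A$ if $\ell>4d$, if $A$ has a polarization of degree prime to $\ell$, and if $A[\ell]$ is semisimple with $\End_{G_K}A[\ell]=\End_K(A)/\ell$. Almost all primes are good \cite{Fal,Zar}.

We use Poitou--Tate duality and the Greenberg--Wiles formula \cite[Ch.~VIII]{NSW}. Let $W$ be a finite $\F_\ell[G_F]$-module such that $W$ and its Cartier dual have no invariants. Then the Selmer group $S$ defined by local conditions $\mathcal L_v$, and the dual Selmer group $S^*$, satisfy
\begin{equation}\label{GW}
\dim S-\dim S^*=\sum_v\bigl(\dim\mathcal L_v-\dim H^0(F_v,W)\bigr).
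\end{equation}

\section{Modular abelian varieties are determined by their central values}\label{cv}
Let $e_v$ be the standard additive character of $K_v$ and $\varpi_v$ a uniformizer. For a character $\e$ of squarefree conductor prime to the different, put
\[G(\e)=\prod_{v\in\Ram\e}\Bigl(-\sum_{u\in(\mathcal O_v/\varpi_v)^\times}\e_v(u)e_v(u/\varpi_v)\Bigr).\]
Put $P_v(\chi)=\det(1-\chi(\Fr_v)\Fr_v\mid T_\ell A)$, an algebraic integer independent of $\ell$.

\begin{proposition}\label{cong}
Let $A$ be modular and $L(A,\chi,1)\ne0$. There are a finite set $\Sigma$ of places and a finitely generated ring $R\subset\C$ with the following property. For every $\ell$, and every $\e\in\Gh_K[\ell]$ that is trivial at $\Sigma$ and above $\ell$, the number
\[G(\e)^d\,L(A,\chi\e,1)/L(A,\chi,1)\]
lies in $R[\zeta_\ell]$ and is congruent to $\prod_{v\in\Ram\e}P_v(\chi)$ modulo $1-\zeta_\ell$.
\end{proposition}
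\begin{proof}
Let $\Sigma$ contain the infinite places, the primes at which $K$, $\chi$, $A$ or some $\pi_i$ ramifies, and those at which the Euler factors disagree. The Euler factors at finite places of $\Sigma$ are finite and non-zero at the centre, and they cancel in the quotient. Fix $\pi=\pi_i$, with Hecke polynomial $1-a_vX+\omega_vNv\,X^2$. The $a_v$ and $\omega_v$ are integers of a fixed number field.

We use modular symbols for $\mathrm{GL}_2/K$ \cite{Har,Hid}. A finite vector of $\pi$, together with signs at the real places, defines a closed, rapidly decreasing differential form of degree $r_1+r_2$ on a locally symmetric space of neat level. Its periods over integral Borel--Moore homology form a finitely generated group $\Lambda\subset\C$. Take the signs of $\chi$, the spherical vector outside $\Sigma$, and the Kirillov function $\chi_v^{-1}1_{\mathcal O_v^\times}$ at finite $v\in\Sigma$. Let $\varphi\in\pi$ be the component of this form along the diagonal torus.

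Let $\m$ be the conductor of $\e$. Let $x$ be the adele with $x_v=\varpi_v^{-1}$ for $v\mid\m$ and $x_v=0$ otherwise. For $\xi\in\{\chi,\chi\e\}$ put
\[I(\xi)=\int_{K^\times\backslash\mathbb A_K^\times}\varphi\left(\begin{pmatrix}y&0\\0&1\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}\right)\xi(y)\,d^\times y.\]
The measure gives volume one to $U_\Sigma\times\prod_{v\mid\m}(1+\varpi_v\mathcal O_v)\times\prod_{v\notin\Sigma,\,v\nmid\m}\mathcal O_v^\times$, where $U_\Sigma$ is a small compact open group independent of $\e$. Breaking up the integral along the corresponding ray class group gives $I(\xi)=\sum_a\xi(a)\lambda_a$, with periods $\lambda_a\in\Lambda$ independent of $\xi$. Hence $I(\chi\e)\equiv I(\chi)$ modulo $(1-\zeta_\ell)\Z[\chi,\zeta_\ell]\Lambda$.

Now unfold the integrals. At $v\mid\m$ the local integral for $\chi\e$ is the Gauss sum. For $\chi$ it is
\[-1+(Nv-1)(L_v-1)=-L_v\cdot\bigl(1-a_v\chi(\Fr_v)+\omega_v\chi(\Fr_v)^2\bigr),\]
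where $L_v=L_v(\pi\otimes\chi,\frac12)$. The places in $\Sigma$ contribute the same constant $\kappa$ to both integrals. It is independent of $\e$, and it is non-zero by the archimedean computation in \cite{Har,Hid}. Dividing by $\kappa L^\Sigma(\pi\otimes\chi,\frac12)$ gives
\[G(\e)\frac{L^\Sigma(\pi\otimes\chi\e,\frac12)}{L^\Sigma(\pi\otimes\chi,\frac12)}\equiv\prod_{v\mid\m}\bigl(1-a_v\chi(\Fr_v)+\omega_v\chi(\Fr_v)^2\bigr)\]
in $R[\zeta_\ell]$, for a suitable $R$. Multiply over the $\pi_i$ and use $Nv\equiv1\bmod\ell$.
\end{proof}

For large $\ell$ there is a homomorphism $\lambda$ from the integral closure of $R$ in $\C$ to $\overline\F_\ell$. We extend it to the localization at its kernel. Since $\lambda(G(\e))=1$, we obtain
\begin{equation}\label{red}
\lambda\bigl(L(A,\chi\e,1)/L(A,\chi,1)\bigr)=\prod_{v\in\Ram\e}\lambda(P_v(\chi)).
\end{equation}

For the rest of this section assume the hypotheses of Theorem~\ref{B}. Put $\chi_0'=\psi\chi_0$, and let $M/\Q$ be a finite Galois extension containing $K_{\chi_0}$ and $K'_{\chi_0'}$. Let $X$ and $X'$ be the sets of embeddings of $K$ and $K'$ in $M$. By symmetry assume $\#X\ge\#X'$. For $x\in X$ and $\eta\in\Gh_K$, let $\eta_x$ be the transport of $\eta$ by $x$, restricted to $G_M$.

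\begin{lemma}
There are a prime $r>\max(2[M:\Q],4(d+d'))$ and a character $\eta$ of order $r$ such that the $\eta_x$ are linearly independent over $\F_r$ and $L(A,\chi_0\eta^j,1)\neq0$ for all $j$.
\end{lemma}
\begin{proof}
Take a prime of $M$ of large prime norm $q$ that splits completely in $M(A[3])$. Its Frobenius polynomial is $(T-1)^{2d}$ modulo $3$, so it is coprime to $T^2-q$. By Lemma~\ref{homo} over $M$, there are arbitrarily large primes $r$ for which some $g\in G_{M(\mu_r)}$ has no eigenvalue $1$ on $A[r]$. The same is true of $g^r$.

Take $\Sigma$ for $\chi_0$ as in Proposition~\ref{cong}, enlarged so that it contains the primes above $r$ and $\mathcal O_\Sigma$ is principal. The element $g^r$ fixes the $r$-th roots of all $\Sigma$-units. So Chebotarev's theorem gives a prime $v\notin\Sigma$, above a rational prime that splits completely in $M(\mu_r)$, such that $r\nmid P_v(\chi_0)$ and all $\Sigma$-units are $r$-th powers modulo $v$. Class field theory gives $\eta$ of order $r$, trivial at $\Sigma$ and ramified exactly at $v$. The $\eta_x$ ramify at disjoint non-empty sets of primes, so they are independent. The non-vanishing follows from \eqref{red} with $\ell=r$.
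\end{proof}

Put $\eta'=\psi\eta$. Choose $R,\Sigma,\Sigma'$ that serve for all $\chi_0\eta^j$ and $\chi_0'\eta'^j$. Let $\ell$ be any sufficiently large prime that is a primitive root modulo $r$. Add the primes above $\ell$ to $\Sigma$ and $\Sigma'$, and choose $\lambda$. Let $M_\ell$ be the Galois closure over $\Q$ of $M(A[\ell],A'[\ell],\mu_\ell)$. Its degree is prime to $r$, because $\ell$ has order $r-1>2\max(d,d')$ modulo $r$. For $v\notin\Sigma$ with $Nv\equiv1\bmod\ell$, define
\[p_v\colon\F_r^\times\to\overline\F_\ell,\qquad p_v(j)=\lambda(P_v(\chi_0\eta^j)).\]
This is a polynomial of degree exactly $2d$ in $z^j$, where $z=\lambda(\eta(\Fr_v))$. Any $r-1$ of the functions $j\mapsto z^j$, with $z^r=1$, are linearly independent on $\F_r^\times$. So if $v$ does not split in $\eta$, then $p_v$ is non-constant. It is then also nowhere zero, since the eigenvalues of $\chi_0(\Fr_v)\Fr_v$ on $A[\ell]$ have order prime to $r$.

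\begin{lemma}\label{samep}
Let $p\equiv1\bmod\ell$ be a sufficiently large prime such that no $v\mid p$ splits in $\eta$. There is an injection $\phi$ from the primes of $K$ above $p$ to those of $K'$ above $p$ with $p'_{\phi(v)}=p_v$.
\end{lemma}
\begin{proof}
Suppose $\e\in\Gh_K[\ell]$ is trivial at $\Sigma$ and $\psi\e$ is trivial at $\Sigma'$. By \eqref{red},
\begin{equation}\label{prod}
\prod_{v\in\Ram\e}p_v=\prod_{v'\in\Ram\psi\e}p'_{v'}.
\end{equation}
Call $v$ admissible if $p_v$ is nowhere zero. By \eqref{prod}, $\e$ ramifies only at admissible primes if and only if $\psi\e$ does. Let $V$ be the space of these $\e$. It has finite codimension in the space of characters that are trivial at $\Sigma$ and ramify only at admissible primes. On that space the admissible $i_v$ are independent, by Lemma~\ref{chars}. The same holds over $K'$, so \S\ref{match} applies to the admissible primes. Apply Lemma~\ref{mac} to \eqref{prod} for each $j$, in both directions, with coefficients in $\overline\F_\ell^\times$. We find that almost every $v$ not split in $\eta$ has a partner, and $p'_{\phi(v)}=p_v$.

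It remains to locate the partners. For $\e\in V$ the common value $L(A,\chi_0\eta\e,1)$ is non-zero. So Proposition~\ref{cong} shows that $G(\e)^d/G(\psi\e)^{d'}$ lies in $E(\mu_\ell)$, where $E$ is the algebraic closure of $\Q$ in the fraction field of $R$. An element of $G_{\Q(\mu_\ell)}$ with cyclotomic character $(t_p)_p$ multiplies $G(\e)$ by $\prod_p\prod_{v\mid p}\e_v(t_p)^{-1}$. The quotient therefore has degree $1$ or $\ell$ over $\Q(\mu_\ell)$, and the degree is $1$ since $\ell>[E:\Q]$. It follows that
\[\prod_{v\mid p}\e_v^{\,d}=\prod_{v'\mid p}(\psi\e)_{v'}^{\,d'}\qquad\text{on }\Z_p^\times.\]
The residue degrees and $d$ are smaller than $\ell$. So this is a relation $\sum_{v\mid p}c_vi_v=\sum_{v'\mid p}c_{v'}i_{v'}$ on $V$, with all $c_v\ne0$ and with $v'$ admissible. Replace each $i_v$ by the appropriate multiple of $i_{\phi(v)}$. Retained primes occur in no relation within their own family, so each $\phi(v)$ lies above $p$.
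\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $g\in G_{M_\ell}$ satisfy $\eta_x(g)\ne1$ for all $x$, and apply Lemma~\ref{samep} to a prime $p$ with Frobenius $g$. Since $\#X\ge\#X'$, the map $\phi$ is bijective and $\#X=\#X'$. The equality $p_v=p'_{\phi(v)}$ reads $(1-z^j)^{2d}=(1-z'^j)^{2d'}$. Linear independence gives $\{z^k:0\le k\le2d\}=\{z'^k:0\le k\le2d'\}$. Thus $d=d'$, and multiplying the elements of each set gives $z=z'$.

Consequently, for each $x'\in X'$, the kernels of the characters $\eta_x$ and $\eta_x/\eta'_{x'}$, with $x\in X$, cover $G_{M_\ell}$. There are fewer than $r$ of them, so one of the characters is trivial. Hence $\eta'_{x'}=\eta_x$ on $G_{M_\ell}$, and so on $G_M$, for a unique $x$. The resulting map $X'\to X$ is Galois equivariant, hence bijective. It comes from an isomorphism $\sigma\colon K\to K'$, which carries $\eta$ to $\eta'$ because $r\nmid[M:\Q]$. Identify $K'$ with $K$ through $\sigma$.

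Now let $g\in G_{K(\mu_\ell)}$ and $h\in G_{M_\ell}$, and let $p$ have Frobenius $gh$. The primes $u\mid p$ correspond to the orbits $O$ of $g$ on $X$. The value $\eta(\Fr_u)$ is a constant depending on $g$ and $O$, times $\prod_{x\in O}\eta_x(h)$. By independence we may prescribe all these values by our choice of $h$. Let $v$ correspond to the inclusion $K\subset M$. Arrange that $\eta(\Fr_v)=z\ne1$ and that $\eta(\Fr_u)=z^{-1}$ for $u\ne v$. The function $z^{2dj}$ occurs in $p_v$, but in no $p'_u$ with $u\ne v$, as $r>4d$. Hence $\phi(v)=v$. Comparing linear terms shows that $\chi_0(g)g$ on $A[\ell]$ and $\chi_0'(g)g$ on $A'[\ell]$ have the same trace.

Let $\q\nmid r$ be a prime of good reduction that is unramified in $M$, with Frobenius traces $t_\q$ and $t'_\q$. Take $c$ from Lemma~\ref{homo} for $A\times A'$, and let $c_1$ be the part of $2c$ prime to $r$. The field $\Q(\mu_{c_1},N\q^{1/c_1})$ is unramified at $r$. So infinitely many primitive roots $\ell$ modulo $r$ split completely in it, and for these $N\q$ is a $2c$-th power modulo $\ell$. By Lemma~\ref{homo}, the two sides of
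\[\chi_0(\Fr_\q)\,t_\q=\chi_0'(\Fr_\q)\,t'_\q\]
are congruent modulo infinitely many primes, and therefore equal. By semisimplicity \cite{Fal} the twisted Galois representations are isomorphic, so their $L$-series agree. If $\chi_0$ has odd order, the integers $t_\q$ and $t'_\q$ differ by a factor that is a root of unity of odd order. They are then equal, and Faltings's theorem gives the isogeny.
\end{proof}

\section{Selmer groups stay bounded in suitable cyclic extensions}\label{bd}
Let $A$ be arbitrary, and let $\ell$ be good for $A$. Let $\Sigma$ consist of the places above $\ell\infty$ and the primes of bad reduction. Let $\eta$ have order $r^a>1$, where $r>\ell$ is a prime not dividing $[K(A[\ell]):K]$. Put $\Delta=\Gal(K_\eta/K)$ and $f=r^{a-1}(r-1)$.

Let $B$ be the identity component of the kernel of the norm $\Res_{K_\eta/K}A\to\Res_{K_{\eta^r}/K}A$. The norm splits up to an isogeny of $r$-power degree. Hence, for $\gamma$ of $\ell$-power order,
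\begin{equation}\label{split}
\dim\Sel_\ell(B/K_\gamma)=\dim\Sel_\ell(A/K_{\eta\gamma})-\dim\Sel_\ell(A/K_{\eta^r\gamma}).
\end{equation}
We have $W:=B[\ell]=A[\ell]\otimes Z$, where $Z=\F_\ell[\zeta]$ is the factor of $\F_\ell[\Delta]$ on which a generator $\zeta$ is a primitive $r^a$-th root of unity. The ring $Z$ is a product of fields. It has an involution with $\zeta^\dagger=\zeta^{-1}$, and $\zeta-\zeta^{-1}$ is a unit. The following facts hold because $G_K$ acts through $\Gal(K(A[\ell])/K)\times\Delta$.
\begin{itemize}
\item The module $W$ is semisimple, and $\End_{G_K}W=\End_{G_K}(A[\ell])\otimes Z=\End_K(B)/\ell$.
\item A polarization of $A$ gives a perfect alternating pairing on $W$ with $\langle zu,u'\rangle=\langle u,z^\dagger u'\rangle$. The Kummer local conditions are self-dual.
\item No non-trivial element of $\Delta$ fixes a non-zero vector. So $H^0(F,W)=0$ for every $\ell$-extension $F/K$. If $v\notin\Sigma$ does not split in $\eta$, then also $H^0(F_u,W)=0$, and hence $H^1(F_u,W)=0$, for $u\mid v$.
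\end{itemize}

Fix $n\ge2$ and put $M=K_\eta(A[\ell],\mu_{\ell^n})$. As $\Delta$ is a direct factor of $\Gal(M/K)$, all groups $H^i(\Gal(M/K),W)$ vanish. We may therefore identify $H^1(K,W)$ with $\Hom_{G_K}(G_M,W)$.

A \emph{marked prime} is a prime $\q\notin\Sigma$ that splits completely in $M$, together with a decomposition group and a Frobenius lift $\Fr_\q$. Let $\tau_\q$ be an inertia element that multiplies $\varpi_\q^{1/\ell}$ by a fixed $\zeta_\ell$. Then $c\mapsto(c(\Fr_\q),c(\tau_\q))$ identifies $H^1(K_\q,W)$ with $W^2$. Up to a normalization independent of $\q$, the local Tate pairing is
\begin{equation}\label{tate}
\langle c(\Fr_\q),c'(\tau_\q)\rangle-\langle c(\tau_\q),c'(\Fr_\q)\rangle.
\end{equation}
For a finite set $T$ of marked primes, define $S_T\subset H^1(K,W)$ by the conditions $c(\Fr_\q)=0$ for $\q\in T$ and the Kummer conditions elsewhere. These conditions $\mathcal L_v$ are self-dual and stable under $\End_{G_K}W$. We will choose $T$ so that $S_T=0$.

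\begin{lemma}\label{nonis}
If $S=S_T$ is non-zero, there are $g\in G_M$ and $c,c'\in S$ with $\langle c(g),c'(g)\rangle\ne0$.
\end{lemma}
\begin{proof}
Suppose not. Then $\langle c(g),c'(h)\rangle=-\langle c(h),c'(g)\rangle$ for all $c,c',g,h$. Conjugating $g$ by a lift of $\zeta$, or instead replacing $c$ by $\zeta c$, gives
\[-\langle c(h),\zeta c'(g)\rangle=\langle\zeta c(g),c'(h)\rangle=-\langle c(h),\zeta^{-1}c'(g)\rangle.\]
Since $\zeta-\zeta^{-1}$ is a unit, the span of all the values $c(g)$ is isotropic. This span is stable under $G_K$ and $\End_{G_K}W$, so it equals $eW$ for a central idempotent $e$. Its adjoint satisfies $e^\dagger e=0$. Thus the Selmer group of $eW$ is $S$, and its dual Selmer group is $e^\dagger S=0$. By \eqref{GW},
\[\dim S=\sum_v\bigl(\dim e\mathcal L_v-\dim H^0(K_v,eW)\bigr).\]
Lift $e$ to an idempotent $\tilde e\in\End_K(B)\otimes\Z_\ell$. The finite places prime to $\ell$ contribute zero. The places above $\ell$ contribute $\dim_{\Q_\ell}\tilde e(\Lie B\otimes_\Q\Q_\ell)$. The infinite places contribute $-\dim_{\Q_\ell}\tilde e(H\otimes\Q_\ell)$, where $H=\bigoplus_{v\mid\infty}H_1(B(\overline K_v),\Q)^{G_{K_v}}$. The rational representations $\Lie B$ and $H$ of $\End_K(B)$ are isomorphic, since over $\mathbb R$ both become $\bigoplus_{v\mid\infty}\Lie B(K_v)$. So $S=0$, a contradiction.
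\end{proof}

For a further marked prime $\q$ and $\beta\in Z$, let $S(\q,\beta)$ be obtained from $S$ by replacing the condition at $\q$ with $c(\tau_\q)=\beta c(\Fr_\q)$.

\begin{lemma}\label{beta}
Let $g$ be as in Lemma~\ref{nonis}, and suppose $c(\Fr_\q)=c(g)$ for all $c\in S$. Then $\dim S(\q,\beta)<\dim S$ for some $\beta=\beta^\dagger$.
\end{lemma}
\begin{proof}
Let $\tilde S$ be obtained by dropping the condition at $\q$. Let $U,\Phi\colon\tilde S\to W$ be evaluation at $\tau_\q$ and $\Fr_\q$, so that $S(\q,\beta)=\ker(U-\beta\Phi)$. In Lemma~\ref{nonis} we may take $c\in eS$, for a primitive idempotent $e$ of $Z$. By reciprocity $U(\tilde S)$ is orthogonal to $\Phi(c')$. Hence $\Phi(c)\notin U(\tilde S)$, while $U(c)=0$.

Over the field $eZ$, the generic rank of $U-t\Phi$ on $e\tilde S$ therefore exceeds the rank of $U$. As $eW$ has dimension $2d$, the rank increases for all but at most $2d$ values of $t$. On $e^\dagger\tilde S$ the rank drops for at most $2d$ values. Since $\ell>4d$, some $t\in\F_\ell$ avoids both sets. Let $\beta$ be $t$ on the factors $eZ$ and $e^\dagger Z$, and zero on the others.
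\end{proof}

A character imposes the same condition on every factor of $Z$, so it cannot produce $\beta$ directly. We obtain the same effect from a pair of primes.

\begin{lemma}\label{double}
If $S_T\ne0$, there are two marked primes, outside any given finite set, whose addition to $T$ lowers $\dim S_T$.
\end{lemma}
\begin{proof}
Let $\Sigma_1$ be a finite set containing $\Sigma$, $T$, $\Ram\eta$ and the given set. Let $H$ be the group of classes unramified outside $\Sigma_1$. By Chebotarev's theorem we may enlarge $\Sigma_1$ so that $H$ injects into $\bigoplus_{v\in\Sigma_1}H^1(K_v,W)$. For a marked prime $\q\notin\Sigma_1$, let $H_\q$ be the group of classes unramified outside $\Sigma_1\cup\{\q\}$. By Poitou--Tate duality there is a linear map $u\mapsto c_{\q,u}$ from $W$ to $H_\q$ with $c_{\q,u}(\tau_\q)=u$. Choose one, and define the \emph{type} of $\q$ to be the map
\[u\mapsto\bigl(\mathrm{loc}_{\Sigma_1}c_{\q,u},\ c_{\q,u}(\Fr_\q)\bigr).\]
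There are finitely many types.

Let $E$ and $E_\q$ be the extensions of $M$ cut out by $H$ and $H_\q$. By semisimplicity, every quotient module of $\Gal(E_\q/M)$ embeds in a power of $W$. So $E$ is the largest subextension of $E_\q$ unramified above $\q$. Hence the fields $E_\q$ are jointly linearly disjoint over $E$.

We choose $\q_1,\q_2,\dots$ in turn, each with Frobenius $g$ on $E$, where $g$ is given by Lemma~\ref{nonis}. After choosing $\q_i$, take $\beta_i$ from Lemma~\ref{beta} and a unit $y_i\in Z$ with
\[y_i^{-1}+(y_i^\dagger)^{-1}=-\beta_i.\]
Such a unit exists, because $\dagger$ either moves a given field factor or acts non-trivially on it. For $j>i$ we require
\begin{equation}\label{link}
c(\Fr_{\q_j})=c(\Fr_{\q_i})+y_i\,c(\tau_{\q_i})\qquad(c\in H_{\q_i}).
\end{equation}
The right side is the value of $c$ on $\Fr_{\q_i}$ times a product of conjugates of $\tau_{\q_i}$, and this element restricts to $g$ on $E$. By linear disjointness and Chebotarev's theorem, the requirements for all $i<j$ can be met at once.

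Eventually two primes have the same type. Call the earlier one $\q_1$ and the later one $\q_2$, and abbreviate the subscripts, with $y=y_1$. The class $\delta_u=c_{2,u}-c_{1,u}$ is locally trivial on $\Sigma_1$. By \eqref{link},
\[\delta_u(\tau_1)=-u,\qquad\delta_u(\tau_2)=u,\qquad\delta_u(\Fr_2)=-yu.\]
Pair $\delta_u$ with $c_{1,u'}$, and put $w=c_{1,u'}(\Fr_1)$. Reciprocity and \eqref{tate} give
\[\langle\delta_u(\Fr_1),u'\rangle+\langle u,w\rangle-\langle u,w+yu'\rangle=0,\]
so $\delta_u(\Fr_1)=y^\dagger u$.

Let $c\in S_{T\cup\{\q_1,\q_2\}}$. Put $u=c(\tau_2)$ and $x=c-\delta_u\in H_{\q_1}$. By \eqref{link}, the conditions on $c$ at the two new primes are
\[x(\Fr_1)+y^\dagger u=0,\qquad x(\Fr_1)+y\,x(\tau_1)-yu=0.\]
The first shows that $x$ determines $u$. Eliminating $u$ gives $x(\tau_1)=\beta_1x(\Fr_1)$. Thus $c\mapsto x$ is an injection into $S(\q_1,\beta_1)$.
\end{proof}

\begin{theorem}\label{tower}
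There is a constant $C=C(B,\ell)$ with the following property. For every $n\ge2$ and every non-empty finite set $Q$ of primes outside $\Sigma$, there is $\gamma$ of order $\ell^n$ such that all primes of $Q$ are inert in $K_\gamma$ and $\dim\Sel_\ell(B/K_\gamma)\le C$.
\end{theorem}
\begin{proof}
Put $s=\dim\Sel_\ell(B/K)$. Lemma~\ref{double} gives a set $T$, disjoint from $Q$, with $\#T\le2s$ and $S_T=0$. Apply Lemma~\ref{chars} with trivial characters at $\Sigma$, unramified characters of order $\ell^n$ at $Q$, and totally ramified characters of order $\ell^n$ that kill $\Fr_\q$ at each $\q\in T$. Let $\rho$ generate $\Gal(K_\gamma/K)$.

Restriction identifies $H^1(F,W)$ with the invariants in $H^1(K_\gamma,W)$, for every intermediate field $F$. An invariant Selmer class thus comes from a class over $K$. That class satisfies the Kummer conditions outside $T$, since $\Sigma$ splits and the auxiliary prime has no local cohomology. So the invariants have dimension at most $C=s+2s\dim W$.

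It remains to show that $\rho$ acts trivially. Otherwise there is a Selmer class $x$ such that $(\rho-1)x$ is non-zero and invariant, say the restriction of $c\in H^1(K,W)$. Then $x$ is fixed by $\rho^\ell$, so it is defined over the subfield $F$ of degree $\ell$. For $\q\in T$, the group $F_\q^\times/\ell$ is generated by roots of unity of $K_\q$ and an $\ell$-th root of a uniformizer of $K_\q$. As $\mu_{\ell^2}\subset K_\q$, the element $\rho$ acts trivially on this group, and hence on $H^1(F_\q,W)$. So $c$ vanishes on $G_{F_\q}$, which contains $\Fr_\q$. Therefore $c\in S_T=0$, a contradiction.
\end{proof}

\section{Selmer groups determine a bijection of primes}\label{pb}
We keep $\ell,\Sigma,\eta,B,W$. For $v\notin\Sigma$ with $Nv\equiv1\bmod\ell$, let $m(v)$ be the algebraic multiplicity of the eigenvalue $1$ of $\Fr_v$ on $A[\ell]$. Part (2) of the next proposition makes no assumption on the ramification of $\gamma$. This matters because we will apply it to $\psi\gamma$.

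\begin{proposition}\label{kida}
Let $Y\subset\Gh_K[\ell]$ be a finite group of characters trivial at $\Sigma$, and let $C\ge1$. Let $\gamma$ have order $\ell^n$, with $n$ sufficiently large in terms of $W$, $Y$ and $C$. Put $s(\e)=\dim\Sel_\ell(B/K_{\gamma\e})$.
\begin{enumerate}
\item If $s(1)\le C$ and all primes of $Q=\bigcup_{\e\in Y}\Ram\e$ are inert in $K_\gamma$, then $s(\e)\le C+\#Q\dim W$ on $Y$.
\item If $s(\e)\le C$ on $Y$, then there are integers $k_v\ge0$ such that, on $Y$,
\[s(\e)=\mathrm{constant}+\sum_{v\in J}\ell^{k_v}f\,m(v)\,[v\in\Ram\gamma\e].\]
Here $J$ is the set of $v\notin\Sigma$ that split in $\eta$, ramify in some but not all of the $\gamma\e$, and have $m(v)>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $K_{\gamma\e}$ has degree $\ell$ over $F=K_{\gamma^\ell}$. Let $S(\e)\subset H^1(F,W)$ be the preimage of $\Sel_\ell(B/K_{\gamma\e})$. It is isomorphic to the kernel of $(\rho-1)^{\ell^{n-1}}$ on that group, where $\rho$ generates the Galois group over $K$. Since $\rho-1$ is nilpotent,
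\begin{equation}\label{small}
\dim S(\e)<\ell^{n-1}\quad\Longrightarrow\quad s(\e)=\dim S(\e).
\end{equation}
Above $\Sigma$, the local conditions defining $S(\e)$ contain the Kummer conditions and are independent of $\e$. Above $v\notin\Sigma$ there is no condition if $\gamma\e$ ramifies at $v$, and the unramified condition otherwise. In case (1) this gives $\dim S(\e)\le C+\#Q\dim W$, and \eqref{small} applies.

In case (2), formulas \eqref{GW} and \eqref{small} give
\[s(\e)=\kappa+\sum_{v\in\Ram(\gamma\e)\smallsetminus\Sigma}w(v)+\dim S(\e)^*,\qquad w(v)=\sum_{u\mid v}\dim H^0(F_u,W).\]
The constant $\kappa$ is non-negative, because the Kummer conditions are self-dual. Among the primes whose ramification depends on $\e$, those with non-zero local cohomology form $J$. It follows that $\dim S(\e)^*\le C$, and that each $v\in J$ has at most $C$ primes above it in $F$. Such a $v$ is unramified in $F$, so its residue degree is at least $\ell^{n-1}/C$.

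The group $S(\e)^*$ is stable under $\Gal(F/K)$. By the bound on its dimension, it descends to a subfield $F_0$ whose degree is bounded independently of $n$. Let $z$ be one of its classes, viewed over $F_0$. It is unramified above $v\in J$. If $\varphi$ is a Frobenius element there, and $\ell^j$ is the local degree of $F/F_0$, then
\[z(\varphi^{\ell^j})=(\varphi-1)^{\ell^j-1}z(\varphi)\in(\varphi-1)^{\ell^j}W=(\varphi^{\ell^j}-1)W,\]
because $\ell^j>\dim W$. So $z$ is locally trivial over $F$ at all primes above $J$. Hence $S(\e)^*$ is independent of $\e$. Finally, for $v\in J$ we have $W\cong A[\ell]^f$ locally, and $H^0(F_u,W)$ is the full generalized $1$-eigenspace of $\Fr_v$. Thus $w(v)=\ell^{k_v}fm(v)$.
\end{proof}

\begin{theorem}\label{bij}
Let $\ell$ be good for $A$ and $A'$. Suppose $\#\Sel_\ell(A/K_\chi)=\#\Sel_\ell(A'/K'_{\psi\chi})$ whenever the order of $\chi$ has no prime factor smaller than $\ell$. Then there are cofinite subsets $P\subset\{v:m(v)>0\}$ and $P'\subset\{v':m'(v')>0\}$, and a bijection $\phi\colon P\to P'$, such that:
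\begin{enumerate}
\item $m'(\phi(v))=m(v)$ for all $v\in P$;
\item for every sufficiently large prime $r$, every $\eta$ of $r$-power order and every $v\in P$, the prime $v$ splits in $\eta$ if and only if $\phi(v)$ splits in $\psi\eta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V$ consist of the $\e\in\Gh_K[\ell]$ such that $\e$ is trivial at $\Sigma$ and $\psi\e$ is trivial at $\Sigma'$. Apply \S\ref{match} to all primes outside $\Sigma$ and $\Sigma'$ of norm $1$ modulo $\ell$. Let $P$ and $P'$ consist of the retained primes of positive multiplicity. None of this depends on $\eta$.

Let $r>\ell$ be a prime dividing neither $[K(A[\ell]):K]$ nor $[K'(A'[\ell]):K']$. Let $v\in P$ split in a character $\eta\ne1$ of $r$-power order. Form $B$ from $\eta$ and $B'$ from $\psi\eta$, and take $Y$ from Lemma~\ref{mac}. Choose $\gamma$ of large order by Theorem~\ref{tower}, with $Q=\bigcup_{\e\in Y}\Ram\e$. By \eqref{split} and the hypothesis,
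\[\dim\Sel_\ell(B/K_{\gamma\e})=\dim\Sel_\ell(B'/K'_{\psi(\gamma\e)})\qquad(\e\in Y).\]
By Proposition~\ref{kida}(1) the left side is bounded independently of the order of $\gamma$. So Proposition~\ref{kida}(2) applies on both sides. For $u\in J$, the condition $u\in\Ram\gamma\e$ has the form $i_u(\e)\ne b_u$, and similarly for $J'$. We have $v\in J$ and $b_v=0$.

By Lemma~\ref{mac}, $v$ has a partner $\phi(v)\in J'$, and $m(v)/m'(\phi(v))$ is a power of $\ell$. Both multiplicities are smaller than $\ell$, so they are equal. Membership of $J'$ shows that $\phi(v)$ splits in $\psi\eta$. Every $v\in P$ splits in some such $\eta$, so $\phi$ is defined on all of $P$. The same argument for $\psi^{-1}$ finishes the proof.
\end{proof}

\section{From bijections of primes to isomorphisms and isogenies}\label{fin}
The bijection $\phi$ is not yet known to preserve norms. We deduce this from wild ramification, and then construct $\sigma$.

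\begin{proposition}\label{field}
In the setting of Theorem~\ref{bij}, there is a unique isomorphism $\sigma\colon K\to K'$ such that $\psi\chi$ is a power of $\sigma_*\chi$ for all $\chi$ of sufficiently large prime order. Moreover $\phi(v)=\sigma(v)$ for all $v\in P$.
\end{proposition}
\begin{proof}
By the Grunwald--Wang theorem, for odd $p$ the characters in $\Gh_K[p^a]$ in which $v$ splits form a subgroup of index $\#\Hom(K_v^\times,\Z/p^a)$. This index is at least $p^{2a}$ if $v\mid p$, and at most $p^aNv$ otherwise. So Theorem~\ref{bij}(2) shows that, for large $p$, we have $v\mid p$ if and only if $\phi(v)\mid p$.

Let $M/\Q$ be a finite Galois extension containing $K(A[\ell])$ and $K'(A'[\ell])$. Define $X$, $X'$ and $\chi_x$ as in Section~\ref{cv}. If $p$ is large and splits completely in $M$, then $\phi$ is a bijection between all primes of $K$ above $p$ and all primes of $K'$ above $p$. Fix a large prime $r>2[M:\Q]$. By Chebotarev's theorem,
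\[\#\{x:\chi_x(g)=1\}=\#\{x':(\psi\chi)_{x'}(g)=1\}\qquad(\chi\in\Gh_K[r],\ g\in G_M).\]
Fix $x'$. Expanding both sides in characters of $G_M$ shows that $\Gh_K[r]$ is covered by the subspaces
\[V_{x,k}=\{\chi:(\psi\chi)_{x'}=\chi_x^k\},\qquad x\in X,\ k\in\F_r^\times.\]
For fixed $x$ their sum is direct, as for eigenspaces, since $\chi\mapsto\chi_x$ is injective. Suppose they are all proper, and choose a finite subspace $Y$ of dimension at least two contained in none of them. For each $x$ they cover at most $2\#Y/r$ elements of $Y$. This contradicts $r>2\#X$.

So some $V_{x,k}$ is the whole group. By the Grunwald--Wang theorem, a prime is determined by the characters of order $r$ in which it splits. Applied above a completely split $p$, this shows that $x$ is determined by $x'$. The map $x'\mapsto x$ is therefore Galois equivariant, and it is bijective as $\#X=\#X'$. It comes from an isomorphism $\sigma$ with $\psi\chi=(\sigma_*\chi)^k$ on $\Gh_K[r]$. Now $\phi(v)$ and $\sigma(v)$ split in the same characters of order $r$, so they coincide. An isomorphism is determined by its effect on a prime above a completely split $p$. Hence $\sigma$ is unique and independent of $r$.
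\end{proof}

The last ingredient is a Kummer-theoretic argument in the spirit of the support problem \cite{CS}.

\begin{proposition}\label{isog}
Let $A$ and $A'$ be abelian varieties over $K$. Suppose that, for almost all $\ell$, every $g\in G_{K(\mu_\ell)}$ has the eigenvalue $1$ with the same algebraic multiplicity on $A[\ell]$ and $A'[\ell]$. Then $A$ and $A'$ are isogenous over $K$.
\end{proposition}
\begin{proof}
Let $\q$ be a prime of large prime norm $q$. Write its Frobenius eigenvalues on $A$ and $A'$ as $a_i\sqrt q$ and $b_j\sqrt q$. These primes have density one, so by Faltings's theorem it suffices to show that the multisets $\{a_i\}$ and $\{b_j\}$ agree. Both are stable under inversion. Let $\Gamma\subset\overline\Q^\times$ be the group they generate.

Let $\theta$ be a homomorphism from $\Gamma$ to the roots of unity that is the identity on torsion. We claim that
\begin{equation}\label{count}
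\#\{i:\theta(a_i)^k=1\}=\#\{j:\theta(b_j)^k=1\}\qquad(k\ge1).
\end{equation}
Choose $N\ge2$ with $\theta(\Gamma)\subset\mu_N$, and take $c$ from Lemma~\ref{homo} for $A\times A'$. Let $E$ be a number field containing $\Gamma$, $\mu_N$ and $q^{1/2c}$. The group $\ker\theta$ is free, say of rank $s$. Adjoining all its $N$-power roots to $E$ gives a Galois group that is open in $\prod_{p\mid N}(\Z_p^s\rtimes\Z_p^\times)$ \cite{Rib}. This group contains $(0,1+N^n)$ for large $n$.

Chebotarev's theorem now gives infinitely many primes $\lambda$ of $E$, of prime norm $\ell\equiv1+N^n\bmod N^{n+1}$, modulo which $\ker\theta$ consists of $N^n$-th powers. The integer $e=(\ell-1)/N^n$ is prime to $N$, and $x^e\equiv\theta(x)^e\bmod\lambda$ for all $x\in\Gamma$. Lemma~\ref{homo} gives $g\in G_{K(\mu_\ell)}$ with eigenvalues $a_i$ and $b_j$ modulo $\lambda$. The hypothesis for $g^{ek}$ is \eqref{count}.

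Choose a projection $t$ of $\Gamma$ onto its torsion subgroup. Choose $\nu\colon\Gamma\to\Z$ that separates those of the elements $1,a_i,b_j$ that are distinct modulo torsion. Put
\[D_k(z)=\prod_{\nu(a_i)>0}\bigl(1-(t(a_i)z^{\nu(a_i)})^k\bigr),\]
and define $D_k'$ from the $b_j$. Take $\theta(x)=t(x)z^{\nu(x)}$, for a root of unity $z$. The left side of \eqref{count} becomes $2\operatorname{ord}_zD_k+\#\{i:a_i^k=1\}$. Choosing $z$ away from all zeros gives $\#\{i:a_i^k=1\}=\#\{j:b_j^k=1\}$. Letting $z$ vary then gives $D_k=D_k'$.

Let $P_k=\sum_{\nu(a_i)>0}(t(a_i)z^{\nu(a_i)})^k$, and define $P'_k$ likewise. Then $-\log D_k=\sum_{h\ge1}P_{hk}/h$ in $\C[[z]]$. M\"obius inversion gives $P_k=P_k'$ for all $k$. Hence the non-torsion $a_i$ and $b_j$ agree as multisets.

The torsion ones include equally many elements of each order $k$. These orders are bounded independently of $q$, since the $a_i^2$ and $b_j^2$ have bounded degree. For large $q$ we thus have $\sqrt q\notin\Q(\mu_k)$. Both multisets are stable under $G_{\Q(\sqrt q)}$, so in each of them all primitive $k$-th roots of unity occur equally often. The torsion parts therefore agree too.
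\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If (1) holds, take $\psi=\sigma_*$ and exclude the primes dividing the degree of an isogeny.

For the converse, Theorem~\ref{bij} and Proposition~\ref{field} produce $\sigma\colon K\to K'$ from any one good prime $\ell$ for which the equalities hold. This proves the last assertion of the theorem. By its characterization, $\sigma$ depends only on $\psi$. Assume (2). For each large $\ell$ we have $m(v)=m'(\sigma(v))$ for almost all $v$ with $Nv\equiv1\bmod\ell$. By Chebotarev's theorem and Proposition~\ref{isog}, $A^\sigma$ is isogenous to $A'$.

Finally, fix $\chi$. If the order of $\xi$ is prime to that of $\chi$, then
\[\Sel_\ell\bigl((\Res_{K_\chi/K}A)/K_\xi\bigr)=\Sel_\ell(A/K_{\chi\xi}).\]
So $\Res_{K_\chi/K}A$ and $\Res_{K'_{\psi\chi}/K'}A'$ satisfy the hypothesis of Theorem~\ref{bij} for all large $\ell$. By the argument just given they are isogenous after applying $\sigma$. Their $L$-series are $L(A/K_\chi,s)$ and $L(A'/K'_{\psi\chi},s)$, which are therefore equal.
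\end{proof}

\end{document}
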